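\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\begin{document}

\title{Exact counting of corner states in Dirac lattices with anisotropic coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corner states of non-separable lattice models are usually established by numerics or by a low-energy edge theory. In this work we count them exactly for a large class of four-band Dirac Hamiltonians. We extend the Bloch vector from the Brillouin zone to a product of two disks by a polynomial substitution. Under a simple positivity condition, the edges are gapped and the corner index equals the signed number of zeros of this extension. No Wannier gap, crystal symmetry or weak coupling is required. This proves the existence of the four corner states of the shaken checkerboard model of Lei, Luo and Zhang at every nonzero coupling strength. For hopping between adjacent cells, diagonals included, the condition is also necessary and the boundary gap is obtained exactly. We show that such models protect at most sixteen corner states, and we construct one that has sixteen. The method extends to chiral hinge modes, and the corner states survive at finite driving frequency.
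\end{abstract}

\maketitle

\section{Introduction}

A two-dimensional second-order topological insulator (SOTI) is gapped in its bulk and on its edges, and binds protected states at its corners \cite{BBH,Schindler}. One standard construction couples Su-Schrieffer-Heeger chains in a separable way \cite{BBH}. Another gaps the helical edges of a topological insulator with a $d$-wave term \cite{Yan}. Lei, Luo and Zhang (LLZ) proposed a version of the second construction for atoms in a shaken checkerboard lattice, with a next-next-nearest-neighbor (NNNN) spin-flip coupling \cite{LLZ}. They found four zero-energy corner states by diagonalization and by an edge theory near the band inversion. They also found that the Wannier bands are gapless, so the usual nested Wilson loop argument does not apply directly.

Several other invariants are now available. Multipole chiral numbers and Bott indices are evaluated numerically on finite samples \cite{BC,Bott}. Band inversion surfaces and polarized topological charges give momentum-space descriptions of particular Dirac constructions \cite{BIS,Jia}. Among rigorous results, the corner index of a separable model is a product of winding numbers \cite{H19}, and crystal symmetries fix parities of corner indices when the edges are gapped \cite{OPS,H25,Ojito}. The closest result to ours is due to Hayashi \cite{H23}. He expresses the index of any finite-range chiral model as a winding number on a three-sphere. His formula assumes that the edges are gapped, and it requires a matrix Wiener-Hopf factorization at every edge momentum. For holomorphic symbols the index is known to count common zeros \cite{KN,WZ}, but the LLZ model is not of that form. Models with several states per corner have been built from longer-range hopping \cite{BC,Lou}.

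In this work we replace the factorization by a polynomial that is read off from the hopping amplitudes. For a large class of Dirac models we prove that the edges are gapped and that the zeros of this polynomial count the corner states. The class contains the LLZ model. It also contains every edge-gapped Dirac model with hopping between adjacent cells. For the latter we find the largest possible index, which is four per corner. A separable four-band model of the same range has at most one. All results are analytic.

Section II states and proves the counting formula and applies it to the LLZ model. Section III solves the short-range case. Section IV treats hinge modes, and Section V treats disorder and periodic driving. We conclude in Section VI.

\section{The model and its corner index}

We set the lattice constant to one and consider
\begin{equation}
H_{\bf k}={\bf d}({\bf k})\cdot{\bf\Gamma}=\sum_{j=1}^4 d_j({\bf k})\Gamma_j .
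\label{dirac}
\end{equation}
The $d_j$ are real trigonometric polynomials, and the $\Gamma_j$ are anticommuting Hermitian $4\times4$ matrices with $\Gamma_j^2=1$. The chiral operator is $\Gamma_5=-\Gamma_1\Gamma_2\Gamma_3\Gamma_4$. The LLZ model has $(\Gamma_1,\dots,\Gamma_4)=(\sigma_z,\sigma_y,\sigma_xs_z,\sigma_xs_x)$, where $\sigma$ acts on the sublattice and $s$ on the spin, and
\begin{equation}
\begin{split}
d_1&=\delta+4t\cos k_x\cos k_y,\qquad t>0,\\
d_2&=2\Omega\sin k_x,\qquad d_3=2\Omega\sin k_y,\\
d_4&=2\lambda(\cos2k_x-\cos2k_y).
\end{split}
\label{llz}
\end{equation}

Let $H$ be the restriction of the lattice Hamiltonian to the quadrant $x,y\ge0$. The \emph{boundary gap} $g$ is the distance from zero to the essential spectrum of $H$, which consists of the bulk and edge bands. If $g>0$, then $H$ is Fredholm and has a \emph{corner index}
\begin{equation}
\nu=n_+-n_- ,
\end{equation}
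where $n_\pm$ counts the zero modes with $\Gamma_5=\pm1$. The index is constant along norm-continuous paths of chiral Fredholm operators.

We extend ${\bf d}$ to the bidisk $B=\{|z|\le1,\ |w|\le1\}$ by the rule
\begin{equation}
e^{ink_x}\to z^n,\qquad e^{-ink_x}\to\bar z^{\,n}\qquad(n\ge0),
\label{rule}
\end{equation}
and likewise for $k_y$ and $w$. The result ${\bf d}(z,w)$ is the Poisson integral of ${\bf d}({\bf k})$ in each variable. Physically, ${\bf d}(z,w)\cdot{\bf\Gamma}$ is the average of $H$ over a normalized envelope proportional to $\bar z^x\bar w^y$.

The boundary $\Sigma$ of $B$ is a three-sphere. If ${\bf d}\ne0$ on $\Sigma$, let $N$ be the degree of ${\bf d}/|{\bf d}|:\Sigma\to S^3$. Write $z=z_1+iz_2$ and $w=w_1+iw_2$. When the zeros are simple,
\begin{equation}
N=\sum_{p\in B,\ {\bf d}(p)=0}\operatorname{sgn}J(p),\quad
J=\frac{\partial(d_1,d_2,d_3,d_4)}{\partial(z_1,z_2,w_1,w_2)} .
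\label{count}
\end{equation}

\medskip\noindent\textbf{Condition (C).} The bulk is gapped, ${\bf d}({\bf k})\neq0$. For each $k_x$ there is a vector ${\bf u}\in\mathbb R^4$ such that ${\bf u}\cdot{\bf d}(k_x,k_y)$, as a function of $k_y$, is nonnegative and not identically zero. The same holds with $k_x$ and $k_y$ exchanged.

\medskip
The vector ${\bf u}$ need not depend continuously on the momentum.

\medskip\noindent\textbf{Theorem 1.} \emph{Under (C), we have $g>0$, ${\bf d}\ne0$ on $\Sigma$, and $\nu=N$. The four corners of a rectangle have indices $N,-N,N,-N$ in cyclic order.}

\subsection{Proof of the counting formula}

For $|z|=1$ and $|w|<1$, ${\bf u}\cdot{\bf d}(z,w)$ is the Poisson integral of a nonnegative function that is not identically zero, so it is positive. The other half of $\Sigma$ is treated in the same way, and on the torus the bulk gap applies. Hence $N$ is defined. A reflection $x\to-x$ preserves (C) and replaces $z$ by $\bar z$, which reverses $N$. It therefore suffices to treat one corner.

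We let the hopping fade out over $L\ge1$ sites near the edges. Define the weighted shift
\begin{equation}
S|n\rangle=\rho_n|n+1\rangle,\qquad \rho_n=\min\{1,(n+1)/L\},
\end{equation}
for $n\ge0$. For polynomials define the linear map
\begin{equation}
Q_L(\bar z^az^b\bar w^cw^e)=S^{\dagger a}S^b\otimes S^{\dagger c}S^e .
\end{equation}
For a polynomial map ${\bf m}:B\to\mathbb R^4$, set $H_L[{\bf m}]=\sum_jQ_L(m_j)\Gamma_j$. This operator is self-adjoint, chiral and norm-continuous in $L$, and $H_1[{\bf d}]=H$.

Weighted shifts of this kind are familiar from the quantization of the disk \cite{KL}, and smooth boundaries were used for a Dirac SOTI in Ref.~\cite{Fukui}. The essential point here is that (C) keeps the gap open all the way from the sharp boundary to the smooth one.

\emph{Step 1: $H_L[{\bf d}]$ is Fredholm for every $L$.} The operator $S$ differs from the ordinary shift by a finite-rank operator, so the Douglas-Howe criterion applies \cite{DH}. It states that the essential spectrum of $H_L[{\bf d}]$ is the union of the spectra of the half-line operators obtained by replacing one of the two shifts by a phase $e^{ik}$.

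Fix $k_x$ and call the half-line operator $h$. It is a finite-rank perturbation of a Toeplitz operator with invertible symbol, so it is Fredholm. We must show that it has no kernel. With $f(k)={\bf u}\cdot{\bf d}(k_x,k)$, the Clifford relations give
\begin{equation}
\{h,{\bf u}\cdot{\bf\Gamma}\}=2Q_L(f),
\label{anti}
\end{equation}
where $f$ is extended by Eq.~(\ref{rule}).

We now use the standard dilation of a contraction \cite{NF}. Put $D=(1-SS^\dagger)^{1/2}$. Since $S^{\dagger m}\to0$ strongly, a telescoping sum gives
\begin{equation}
\sum_{m\ge0}\langle DS^{\dagger m}\chi,DS^{\dagger m}\psi\rangle=\langle\chi,\psi\rangle .
\end{equation}
Define $\phi(k)=\sum_{m\ge0}e^{imk}DS^{\dagger m}\psi$. Taking $\chi=S^{\dagger n}\psi$ shows that the average of $e^{ink}\|\phi(k)\|^2$ equals $\langle\psi,S^n\psi\rangle$ for $n\ge0$. Therefore
\begin{equation}
\langle\psi,Q_L(f)\psi\rangle=\int_0^{2\pi}\frac{dk}{2\pi}\,f(k)\,\|\phi(k)\|^2 .
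\label{pos}
\end{equation}
If $h\psi=0$, the left side vanishes by Eq.~(\ref{anti}). The trigonometric polynomial $f$ is positive except at finitely many points, so $\phi=0$ and hence $\psi=0$. The other edge is identical. Thus $g>0$, and the index of $H_L[{\bf d}]$ does not depend on $L$.

\emph{Step 2: for large $L$, only $\Sigma$ matters.} We have $\|[S^\dagger,S]\|\le2/L$. For fixed polynomials this gives $Q_L(p)Q_L(p')=Q_L(pp')+O(1/L)$ in norm, and so
\begin{equation}
H_L[{\bf m}]^2=Q_L(|{\bf m}|^2)+O(1/L).
\label{square}
\end{equation}
Moreover,
\begin{equation}
p\ge c\ \text{on }B\quad\Longrightarrow\quad Q_L(p)\ge c-o(1).
\label{garding}
\end{equation}
To see this, consider bounded families of operators labeled by $L$, modulo those whose norm tends to zero. In this $C^*$-algebra, $S\otimes1$ and $1\otimes S$ are commuting normal contractions. Their joint spectrum lies in $B$, so Eq.~(\ref{garding}) follows from the spectral theorem.

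Suppose ${\bf m}\neq0$ on $\Sigma$. By compactness there are $C,c>0$ such that
\begin{equation}
|{\bf m}|^2+C(1-|z|^2)(1-|w|^2)\ge2c\quad\text{on }B .
\end{equation}
For large $L$, Eqs.~(\ref{square}) and (\ref{garding}) then give
\begin{equation}
H_L[{\bf m}]^2+C(1-S^\dagger S)\otimes(1-S^\dagger S)\ge c .
\end{equation}
The added operator has finite rank, so $H_L[{\bf m}]$ is Fredholm.

The same conclusion holds, with a common $L$, along any straight segment of polynomial maps that do not vanish on $\Sigma$. Indeed, $C$ and $c$ can be chosen uniformly. The operators are Lipschitz in the segment parameter uniformly in $L$, so it is enough to check finitely many points.

\emph{Step 3: reduction to a solvable model.} Hopf's theorem states that maps from a closed connected oriented $n$-manifold to $S^n$ are homotopic if their degrees agree \cite{Milnor}. Hence ${\bf d}$ can be deformed, without zeros on $\Sigma$, to
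\begin{equation}
m_1+im_2=z^N,\qquad m_3+im_4=w,
\label{ref}
\end{equation}
where $z^N$ means $\bar z^{|N|}$ if $N<0$. By polynomial approximation the deformation can be made of finitely many straight segments of polynomial maps. By Step 2 the index is constant along it for large $L$.

All sets of $\Gamma$ matrices are unitarily equivalent. We choose the basis in which $\Gamma_5=\operatorname{diag}(1,1,-1,-1)$ and
\begin{equation}
{\bf m}\cdot{\bf\Gamma}=\begin{pmatrix}0&q^\dagger\\ q&0\end{pmatrix},\qquad
q=\begin{pmatrix}\alpha&-\bar\beta\\ \beta&\bar\alpha\end{pmatrix},
\label{block}
\end{equation}
with $\alpha=m_1+im_2$ and $\beta=m_3+im_4$. For Eq.~(\ref{ref}), $X=Q_L(\alpha)$ and $Y=Q_L(\beta)$ act on different coordinates. The operator $q$ therefore satisfies
\begin{equation}
\begin{split}
q^\dagger q&=\operatorname{diag}(X^\dagger X+Y^\dagger Y,\ XX^\dagger+YY^\dagger),\\
qq^\dagger&=\operatorname{diag}(XX^\dagger+Y^\dagger Y,\ X^\dagger X+YY^\dagger).
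\end{split}
\label{qq}
\end{equation}
Now $S$ is injective and $\ker S^{\dagger n}$ has dimension $n$. This gives $(n_+,n_-)=(N,0)$ for $N\ge0$, and $(0,|N|)$ for $N<0$. Hence $\nu=N$. \hfill$\square$

\medskip
The zero modes are exponentially localized. Let $F$ project on a large finite box at the corner. Then $H^2+F$ is invertible and of finite range, and a zero mode obeys $\psi=(H^2+F)^{-1}F\psi$. The Combes-Thomas estimate \cite{CT} gives the decay. Truncating these modes shows that a large square sample has at least $4|N|$ energies that are exponentially small in its side length.

\subsection{The shaken checkerboard lattice}

Consider Eq.~(\ref{llz}) with $\Omega\lambda\ne0$ and $|\delta|\ne4t$. The bulk is then gapped. If $\sin k_x\ne0$, we choose ${\bf u}$ along the second axis. If $\sin k_x=0$, then $d_4=4\lambda\sin^2k_y$, and we choose ${\bf u}$ along the fourth axis. The lines of fixed $k_y$ are handled in the same way, so (C) holds.

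The extension is
\begin{equation}
{\bf d}=\big(\delta+4tz_1w_1,\ 2\Omega z_2,\ 2\Omega w_2,\ 2\lambda\operatorname{Re}(z^2-w^2)\big).
\end{equation}
Its zeros obey $z_2=w_2=0$, $z_1^2=w_1^2$ and $z_1w_1=-\delta/4t$. There are two in $B$ for $0<|\delta|<4t$, and none for $|\delta|>4t$. At each of them
\begin{equation}
J=64\,\Omega^2t\lambda\,(z_1^2+w_1^2).
\end{equation}
Thus $N=2\operatorname{sgn}\lambda$ for $|\delta|<4t$, where $\delta=0$ follows by continuity.

The factor two arises because Eq.~(\ref{dirac}) puts four states on every site, while the checkerboard has two. The operator $G=(-1)^{x+y}\sigma_zs_z$ commutes with $H$ and $\Gamma_5$. Each of its two eigenspaces is one copy of the spin-dependent checkerboard.

Let $\mathcal K$ be complex conjugation in real space. The on-site antiunitary operator $\Gamma_3\mathcal K$ anticommutes with $H$ and $G$, and commutes with $\Gamma_5=-\sigma_xs_y$. It maps the zero modes of one copy to those of the other and preserves their chirality. The two copies therefore have equal indices.

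\medskip\noindent\textbf{Corollary.} \emph{For all $\Omega\lambda\neq0$ and $|\delta|\ne4t$, the edges of the LLZ checkerboard lattice are gapped, and}
\begin{equation}
\nu_{\rm LLZ}=\operatorname{sgn}(\lambda)\,\Theta(4t-|\delta|),
\label{nullz}
\end{equation}
\emph{where $\Theta$ is the step function.}

\medskip
Each corner thus carries one protected state throughout $|\delta|<4t$, however strong the coupling is. The proof makes no use of the Wannier bands.

\section{Systems with short-range coupling}

We say that a model has \emph{range one} if ${\bf d}$ contains only the harmonics $e^{i(mk_x+nk_y)}$ with $|m|,|n|\le1$. Then ${\bf d}(z,w)$ is real-affine in $z$ and in $w$ separately. In this class no extra hypothesis is needed.

\subsection{Exact boundary gap and phase diagrams}

\noindent\textbf{Theorem 2.} \emph{For every range-one model (\ref{dirac}),}
\begin{equation}
g=\min_{(z,w)\in\Sigma}|{\bf d}(z,w)| .
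\label{gap}
\end{equation}
\emph{Condition (C) holds if and only if $g>0$, and then $\nu=N$.}

\medskip
\emph{Proof.} We use the ellipse picture of edge states due to Mong and Shivamoggi \cite{MS}. At fixed $k_x$, the image of the disk $|w|\le1$ under ${\bf d}$ is a filled ellipse, possibly degenerate. Let ${\bf b}$ be its closest point to the origin. We claim that the half-line operator $h$ has gap $|{\bf b}|$.

If ${\bf b}\ne0$, convexity gives ${\bf u}\cdot{\bf d}\ge|{\bf b}|$ on the ellipse for ${\bf u}={\bf b}/|{\bf b}|$. Equations (\ref{anti}) and (\ref{pos}) then give $\|h\psi\|\ge|{\bf b}|\,\|\psi\|$.

For the reverse bound, suppose first that ${\bf b}$ is attained on $|w|=1$. This is always the case for a degenerate ellipse. Then $|{\bf b}|$ is a bulk energy and lies in the spectrum of $h$.

Otherwise ${\bf b}$ is an interior point, and it is orthogonal to the directions of the ellipse. We then have $h={\bf b}\cdot{\bf\Gamma}+h_\parallel$ with two anticommuting terms, so $h^2=|{\bf b}|^2+h_\parallel^2$. The symbol ${\bf d}-{\bf b}$ of $h_\parallel$ winds once around the origin in a plane. Thus $h_\parallel$ consists of two chiral chains with winding number $\pm1$, and it has a zero mode. This proves the claim.

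Minimizing over the momenta of both edges gives Eq.~(\ref{gap}). If $g>0$, the vectors ${\bf u}$ above verify (C). The rest is Theorem 1. \hfill$\square$

\medskip
Every such phase diagram is thereby reduced to four bilinear equations. A transition occurs when a solution crosses $\Sigma$. The bulk gap closes if it crosses at $|z|=|w|=1$, and otherwise only an edge gap closes. We give two examples, both with $\Omega\lambda\ne0$.

The first is the spin-independent lattice of Ref.~\cite{LLZ}, with the nearest-neighbor coupling $d_4=2\lambda(\cos k_x-\cos k_y)$. The zeros are $z=w=\pm\sqrt{-\delta/4t}$ for $\delta\le0$, and $J=32\Omega^2t\lambda(z_1+w_1)$ has opposite signs at the two. The boundary is therefore gapped for all $\delta\ne-4t$, and $\nu=0$. This explains why the corner states seen in that lattice are not protected.

The second example shows that the spin-dependent lattice does not need the NNNN term. We replace it by the shorter, diagonal coupling $d_4=4\lambda\sin k_x\sin k_y$ and cut the sample along the diagonals. The unit cell consists of two sites that are neighbors along $x$. For one of the two choices of neighbor, passing to the periodic Bloch gauge multiplies $d_2+id_3$ by $e^{ik_x}$. With $z=e^{i(k_x+k_y)}$ and $w=e^{i(k_x-k_y)}$, we obtain the range-one model
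\begin{equation}
\begin{split}
d_1&=\delta+2t(z_1+w_1),\qquad d_4=2\lambda(w_1-z_1),\\
d_2+id_3&=-i\Omega\,[(z-i)(w+i)-2].
\end{split}
\end{equation}
Put $c=-\delta/4t$. For $c\ne0$, the only zero that can lie in $B$ is
\begin{equation}
z=\bar w=c+i\big(1-\sqrt{2-c^2}\big),
\end{equation}
with $|z|^2=3-2\sqrt{2-c^2}$. Its Jacobian is a nonzero constant times $c\sqrt{2-c^2}$. Hence $|\nu|=1$ for $0<|\delta|<4t$, and $\nu=0$ for $|\delta|>4t$. At $\delta=0$ there is a zero at $(z,w)=(0,i)\in\Sigma$. The edge gap closes there while the bulk stays gapped, and $\nu$ changes sign.

\subsection{The maximal number of corner states}

Without diagonal hopping, ${\bf d}$ is an affine map of $\mathbb R^4$, so $|\nu|\le1$. Diagonal hopping raises the bound to four.

\medskip\noindent\textbf{Theorem 3.} \emph{The corner indices of range-one models (\ref{dirac}) with gapped edges are exactly the integers $-4,\dots,4$.}

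\medskip
\emph{Proof of the bound.} The $d_j$ define four bilinear forms on $\mathbb{CP}^2\times\mathbb{CP}^2$. A small real change of their coefficients does not change $N$, so we may take them to be generic. By the theorems of B\'ezout and Bertini, they then have $\binom42=6$ common zeros $p_1,\dots,p_6$. All are simple and lie in the affine part $\mathbb C^4$.

Let $\ell$ be any affine function, and consider the form
\begin{equation}
\frac{\ell\,dz_1\wedge dz_2\wedge dw_1\wedge dw_2}{d_1d_2d_3d_4}.
\end{equation}
On each divisor at infinity, the numerator has a pole of order at most $1+3$ and the denominator has one of order $4$. So the form has no pole there. The global residue theorem \cite{GH} says that its residues sum to zero, which is the Euler-Jacobi relation
\begin{equation}
\sum_{i=1}^6\frac{\ell(p_i)}{J(p_i)}=0 .
\label{EJ}
\end{equation}
Such relations are a classical way to bound indices of vector fields \cite{Khov}.

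Suppose $N\ge5$. Then five zeros, say $p_1,\dots,p_5$, are real, lie inside $B$, and have $J>0$. Nonreal zeros come in conjugate pairs, so $p_6$ is real too. Taking $\ell=1$ in Eq.~(\ref{EJ}) gives $J(p_6)<0$. Taking $\ell$ to be each coordinate gives
\begin{equation}
p_6=\frac{\sum_{i\le5}p_i/J(p_i)}{\sum_{i\le5}1/J(p_i)} .
\end{equation}
This is a convex combination, so $p_6$ also lies inside $B$. Then $N=5-1=4$, a contradiction. Reversing the sign of $d_4$ excludes $N\le-5$.

\emph{Proof of attainment.} In the basis (\ref{block}) take, for $0<r<1$,
\begin{equation}
\begin{split}
\alpha&=e^{i(k_x+k_y)}-re^{-ik_y}\ \to\ zw-r\bar w,\\
\beta&=e^{i(k_y-k_x)}-re^{ik_x}\ \to\ \bar zw-rz .
\end{split}
\label{penta}
\end{equation}
All hopping amplitudes are real, and each orbital has four bonds.

One zero is the origin, where $(\alpha,\beta)\simeq-r(\bar w,z)$ and $J=-r^4$. Any other zero has $z,w\neq0$. Comparing moduli gives $|z|=|w|=r$, and comparing phases gives
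\begin{equation}
(z_0,w_0)=(r\zeta,\,r\zeta^2),\qquad\zeta^5=1 .
\end{equation}
Near such a point put $z=z_0e^{a+i\theta}$ and $w=w_0e^{b+i\varphi}$. To first order,
\begin{equation}
\begin{split}
\alpha&=z_0w_0\,[a+i(\theta+2\varphi)],\\
\beta&=\bar z_0w_0\,[b+i(\varphi-2\theta)],
\end{split}
\end{equation}
so $J=5r^4$. All six zeros lie inside $B$, and Theorem 2 gives $\nu=4$.

Finally, replace $z$ by $z-v$ in the extension. This is again a range-one model. Move $v$ from $0$ to infinity along a generic ray. The six zeros have distinct $z$ coordinates, so they leave $B$ one at a time. Thus $N$ passes from $4$ to $0$ in unit steps and takes every value in between. Reversing $d_4$ gives the negative values. \hfill$\square$

\medskip
The model (\ref{penta}) has sixteen protected corner states on a rectangle. The four-band model of Ref.~\cite{BC} reaches this number with hopping across two cells.

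Its gap follows from Eq.~(\ref{gap}). On $\Sigma$ one variable has modulus $1$ and the other has some modulus $\rho$. The triangle inequality gives $|{\bf d}|^2\ge\rho^2(1-r)^2+(\rho-r)^2$, with equality for positive real $z$ and $w$. Minimizing over $\rho$ yields
\begin{equation}
g=\frac{r(1-r)}{\sqrt{1+(1-r)^2}} .
\end{equation}

The substitution ${\bf k}\to R{\bf k}$, with $R$ a positive integer, preserves (C) and multiplies the degree by $R^2$. Range $R$ therefore allows $\nu=4R^2$, while separable four-band models allow at most $R^2$. We do not claim that $4R^2$ is optimal for $R>1$.

\section{Hinge modes in three dimensions}

Let ${\bf d}$ now depend also on $k_z$, and add a term $d_5\Gamma_5$. The net number of chiral modes on a hinge along the third axis is the spectral flow of $H(k_z)$ through zero energy.

\medskip\noindent\textbf{Theorem 4.} \emph{Suppose (C) holds at every $k_z$, with ${\bf u}\in\mathbb R^5$. Then the surfaces are gapped, and the spectral flow equals the degree $N$ of ${\bf d}/|{\bf d}|:\Sigma\times S^1\to S^4$. This is the signed number of zeros of ${\bf d}(z,w,k_z)$ in $B\times S^1$. For models of range one in $x$ and $y$, (C) is equivalent to a surface gap.}

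\medskip
\emph{Proof.} Steps 1 and 2, and the proof of Eq.~(\ref{gap}), use only the Clifford relations. They hold with five matrices, uniformly in $k_z$. The spectral flow is homotopy invariant, so Hopf's theorem reduces the problem to the degree-$N$ map
\begin{equation}
\alpha=z^N,\qquad\beta=w-1+\cos k_z,\qquad m_5=\sin k_z .
\end{equation}

Consider any family $H'(k_z)+m_5(k_z)\Gamma_5$ with $H'$ chiral. Its square is $H'^2+m_5^2$, so levels cross zero only where $m_5=0$. At a simple zero of $m_5$, the slopes of the crossing levels are the eigenvalues of $m_5'\Gamma_5+\partial_{k_z}H'$ compressed to $\ker H'$. The two terms anticommute, so the second can be turned off without a slope changing sign. The crossing therefore contributes
\begin{equation}
\nu(H')\operatorname{sgn}m_5' .
\label{cross}
\end{equation}
For the reference map this is $N$ at $k_z=0$. At $k_z=\pi$ the operator $Y=1\otimes(S-2)$ is invertible, and Eq.~(\ref{qq}) shows that there is no crossing. \hfill$\square$

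\medskip
The stacked LLZ model has $\delta\to\delta+2t_z\cos k_z$ and $d_5=-2\lambda_z\sin k_z$. Assume $\Omega\lambda\lambda_z\ne0$ and $|\delta\pm2t_z|\ne4t$. Condition (C) holds at $k_z=0,\pi$ by Sec.~II, and elsewhere with ${\bf u}$ along the fifth axis. By Eqs.~(\ref{nullz}) and (\ref{cross}), the flow on one checkerboard copy is
\begin{equation}
\operatorname{sgn}(\lambda\lambda_z)\big[\Theta(4t-|\delta-2t_z|)-\Theta(4t-|\delta+2t_z|)\big].
\end{equation}
For $t_z=t$ this gives the window $2t<|\delta|<6t$ reported in Ref.~\cite{LLZ}, now at all coupling strengths.

\section{Disorder and periodic driving}

An experiment realizes Eq.~(\ref{dirac}) only approximately. Any perturbation $V$ that anticommutes with $\Gamma_5$ and has $\|V\|<g$ keeps $H$ Fredholm and leaves $\nu$ unchanged. It need not be periodic or of Dirac form. This covers disorder in all the amplitudes of Eq.~(\ref{llz}). It also covers the residual Raman coupling $2\mu(\cos k_x-\cos k_y)s_x$ of Ref.~\cite{LLZ} when $4|\mu|<g$.

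The corner states also survive a finite driving period $T$. Let the Hamiltonian $H(\tau)$ on the quadrant have the chiral symmetry of driven systems \cite{Asboth},
\begin{equation}
\Gamma_5H(\tau)\Gamma_5=-H(-\tau).
\label{floq}
\end{equation}
Suppose its time average is $H+V$, and that $\|H(\tau)\|\le\Lambda$, with
\begin{equation}
\Lambda T\le1,\qquad\|V\|+\Lambda^2T<g .
\end{equation}
Then at least $|\nu|$ states bound to the corner have quasienergy exactly zero.

To prove this, let $U$ be the evolution from $-T/2$ to $T/2$. Equation (\ref{floq}) gives $\Gamma_5U\Gamma_5=U^\dagger$, so $K=i(U-U^\dagger)/2T$ is self-adjoint and chiral. The Dyson series gives
\begin{equation}
\|K-H-V\|\le\frac{e^{\Lambda T}-1-\Lambda T}{T}\le\Lambda^2T .
\end{equation}
Hence $K$ has index $\nu$. Its kernel is $\ker(U^2-1)$, which equals $\ker(U-1)$ because $\|U-1\|\le\Lambda T<2$.

As an example, take resonant circular shaking with opposite senses for the two spins. In the rotating frame, the nearest-neighbor tunneling $t_0$ becomes
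\begin{equation}
\begin{split}
2t_0\big[&\cos(k_x-\kappa\cos\omega\tau)+\cos(k_y-s_z\kappa\sin\omega\tau)\big]\\
&\times(\sigma_x\sin\omega\tau+\sigma_y\cos\omega\tau),
\end{split}
\end{equation}
where $\kappa$ is the shaking amplitude. This term obeys Eq.~(\ref{floq}) and commutes with $G$. Its average is $d_2\Gamma_2+d_3\Gamma_3$ of Eq.~(\ref{llz}), with $\Omega=t_0\mathcal J_1(\kappa)$ and $\mathcal J_1$ the Bessel function. If the $\delta$, $t$ and $\lambda$ terms are static in this frame, then for $|\delta|<4t$ and $\Omega\lambda\ne0$ the full Floquet operator has a zero-quasienergy state at each corner at every sufficiently high frequency.

\section{Conclusion}

We have shown that corner and hinge states of a large class of Dirac lattices are counted by the zeros of one explicit polynomial map. This proves the phase diagram of the shaken checkerboard SOTI at arbitrary coupling, with an integer invariant that is insensitive to its gapless Wannier bands. For range-one Dirac models the solution is complete. It gives the boundary gap, the index, and the sharp maximum of sixteen protected corner states.

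The index counts protected states, and it does not exclude accidental pairs of opposite chirality. For longer range we have proved only that condition (C) is sufficient. The optimal bound at longer range, and the bound for four-band models that are not of Dirac form, remain open.

\end{document}
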